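# Affine Tiered Recursion at All Finite Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danner and Royer's ATR is a call-by-value language with types of level at most 2. Its programs run in second-order polynomial time and characterize the basic feasible functionals (BFFs) of those levels. This paper removes the bound on levels. Programs of the extended language have higher-order polynomial size and time bounds, and when inputs are given *sealed* types they compute exactly the BFFs of every finite type. Under ATR's own typing of inputs, they compute exactly the functionals definable in $\mathsf{PV}^\omega$ with one search operator. At level 3 this class is polynomial time for a higher-type version of Kapron and Cook's machines, yet it is not contained in Gödel's $\mathsf T$. From level 4 on it is strictly smaller than the machine class.

## 1. Introduction

> *Recursion is the root of computation since it trades description for time.* — Alan Perlis

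A type system for feasibility sets the terms of that trade. For programs that take functions as inputs, Danner and Royer's ATR [DR07] does so with tiers and clocked recursion. Their main theorem gives each program a second-order polynomial time bound. It also shows that the programs of *unhindered* type, those that place no restriction on their inputs, compute exactly the BFFs of levels 1 and 2.

At those levels three classes coincide:

- $\mathrm{BFF}$, the functionals definable in Cook and Urquhart's $\mathsf{PV}^\omega$ [CU93];
- $\mathrm{ATR}$, those computed by unhindered programs;
- $\mathrm{Poly}$, those computed by oracle machines in polynomial time [KC96].

Danner and Royer leave levels 3 and above open, and expect an extension to lead beyond the BFFs. We determine how the three classes compare at every level.

Our language $\mathsf{ATR}^\omega$ allows variables of all levels. It also has *sealed types*, which give a closure a tier at least as high as the data it captures. The calculus $\mathsf{PV}^\omega_\mu$ adds to $\mathsf{PV}^\omega$ a search for the least $m$ with $|A|\le m$, where $A$ may depend on $m$ only through yes/no answers.

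**Theorem 1.** *Let $\sigma$ be any simple type.*

*(a) From a typing of a sealed or unhindered program of shape $\sigma$, one can effectively find higher-order polynomials bounding its output length and run time.*

*(b) The sealed programs of shape $\sigma$ compute exactly $\mathrm{BFF}_\sigma$. This holds over the full, the total continuous, and the majorizable functionals.*

*(c) Over the majorizable functionals, $\mathrm{ATR}_\sigma$ is the class of $\mathsf{PV}^\omega_\mu$-definable functionals of type $\sigma$.*

*(d) Over the majorizable functionals,*
$$
\begin{array}{ll}
\mathrm{BFF}_\sigma=\mathrm{ATR}_\sigma=\mathrm{Poly}_\sigma &\text{if } \mathit{level}(\sigma)\le 2,\\
\mathrm{BFF}_\sigma\subsetneq\mathrm{ATR}_\sigma=\mathrm{Poly}_\sigma &\text{if } \mathit{level}(\sigma)=3,\\
\mathrm{BFF}_\sigma\subsetneq\mathrm{ATR}_\sigma\subsetneq\mathrm{Poly}_\sigma &\text{if } \mathit{level}(\sigma)\ge4.
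\end{array}
$$

The sequel [DR09] enlarges ATR's recursions but stays at level 2, as do the recent characterizations [HKMP25, BDKV25]. At all finite types, the BFFs have been characterized by Seth's machines [Set95] and by Leivant's ramified intersection types [Lei03], which are the closest precedent for part (b). Hainry and Péchoux [HP20] use polynomial interpretations at all orders, for functionals restricted to feasible arguments. It is known that the BFFs omit some intuitively feasible type-3 functionals; see [IKR02, Fér17] and the account in [HP20]. Parts (c) and (d) identify exactly what ATR's discipline adds.

### Outline

§2 fixes notation and §3 defines the language. §4 develops size bounds. §5 proves time bounds and soundness, and §6 proves completeness. §7 treats level 3 and §8 the higher levels.

## 2. Notation and conventions

### 2.1. Strings and types

The base type $\mathsf N$ denotes $\{\mathbf 0,\mathbf 1\}^*$. A number $j$ is identified with the tally $\mathbf 0^j$. In tests, $\epsilon$ is false and other strings are true. Let $\mathit{down}(x,y)$ be $x$ if $|x|\le|y|$, and $\epsilon$ otherwise.

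A simple type has the form $(\sigma_1,\dots,\sigma_k)\to\mathsf N$. Its level is $0$ if $k=0$, and $1+\max_i\mathit{level}(\sigma_i)$ otherwise. *Normal* means $\beta$-normal and $\eta$-long.

### 2.2. Majorants and polynomials

Let $\mathcal L_{\mathsf N}=\omega\cup\{\infty\}$, and let $\mathcal L_{\sigma\to\tau}$ be the monotone maps $\mathcal L_\sigma\to\mathcal L_\tau$, ordered pointwise. The elements of $\omega$ are *finite*, as are the maps that take finite arguments to finite results. A *polynomial* is a simply typed $\lambda$-term over numerals, $+$, and $\cdot$, interpreted in $\mathcal L$ (cf. [HP20, LZ25]).

For a string $a$, write $a\preceq s$ when $|a|\le s$. For a functional $a$, write $a\preceq s$ when $b\preceq t$ implies $a(b)\preceq s(t)$. We call $s$ a *majorant* of $a$. At levels 1 and 2 the least majorant is the usual length,
$$|F|(\vec t\,)=\sup\{\,|F(\vec b)| : \vec b\preceq\vec t\,\}.$$

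The *majorizable functionals* $\mathcal M$, a variant of those of Howard and Bezem [How73, Bez85], are defined along with $\preceq$. Here $\mathcal M_{\mathsf N}$ is the set of strings, and $\mathcal M_{\sigma\to\tau}$ consists of the maps $\mathcal M_\sigma\to\mathcal M_\tau$ that have a finite majorant. Thus $\mathcal M$ contains all level-1 functions and, by compactness, all total continuous level-2 functionals.

### 2.3. Basic feasibility

$\mathsf{PV}^\omega$ is the simply typed $\lambda$-calculus with constants for the polynomial-time functions and the recursor
$$\mathsf R\,y\,g\,h\,\epsilon=y,\qquad \mathsf R\,y\,g\,h\,(\mathbf ax)=\mathit{down}\big(g\,(\mathbf ax)\,(\mathsf R\,y\,g\,h\,x),\;h(\mathbf ax)\big).$$
Its closed terms of type $\sigma$ denote the class $\mathrm{BFF}_\sigma$. We use two known facts.

- **The Kapron–Cook theorem** [KC96]. A functional of level at most 2 is a BFF if and only if an oracle Turing machine (OTM) computes it in time bounded by a second-order polynomial in the lengths of its inputs. A query costs the length of its answer.
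- **Coding.** A finite tuple of types of level at most $n$ is a $\mathsf{PV}^\omega$-definable retract of any type of level at least $n$.

### 2.4. Guarded search

$\mathsf{PV}^\omega_\mu$ has two further term formers, both taking string terms to string terms. The term $\mathrm{sg}(A)$ denotes $\epsilon$ if $A=\epsilon$, and $\mathbf 0$ otherwise. A variable is *guarded* in a term when each of its free occurrences lies inside some $\mathrm{sg}(\cdot)$. If the string variable $m$ is guarded in $A$, we may form
$$\mu m.\,A\;=\;\text{the least tally } m \text{ with } |A|\le m .$$
This is a form of Spector's stopping condition [Spe62]. Substitution and normalization preserve the guardedness of $\mu$-bound variables.

**Lemma 2 (Majorization).** *Every $\mathsf{PV}^\omega_\mu$-term $A$ has a value in $\mathcal M$. One can compute a polynomial $A^*$, in the unguarded variables of $A$, such that $A\preceq A^*$ whenever the variables of $A^*$ majorize those of $A$. For $\mathsf{PV}^\omega$-terms, the bound also holds in the full and the total continuous hierarchies.*

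*Proof.* Induct on $A$. Let $*$ commute with application and abstraction, and send each polynomial-time function to a polynomial bound on its length. Put $\mathsf R^*=\lambda y,g,h,x.\;y+h(x)$, $\;\mathrm{sg}(A)^*=1$, and $(\mu m.A)^*=A^*$. In the last case $A^*$ does not contain $m$, so the search stops by $A^*$, which is finite on finite majorants. ∎

### 2.5. Polynomial time

Following Seth's idea [Set95], a machine may query its inputs on functionals computed by previously defined machines. We bound time by polynomials in majorants.

**Definition 3.** $\mathrm{Poly}$ is the least class of functionals in $\mathcal M$ closed under the following rules, in which $\vec a$ lists all the arguments of the new functional.

- **(P1)** If $A_1,\dots,A_k\in\mathrm{Poly}$ with $k\ge0$, then $\lambda\vec a.\;a_i(A_1\vec a)\cdots(A_k\vec a)\in\mathrm{Poly}$.
- **(P2)** Let $A_1,\dots,A_k\in\mathrm{Poly}$, with each $A_j\vec a$ of level at most 1. Suppose an OTM $\mathbf M$, given these strings and oracles, halts in time $P(\vec s)$ whenever $\vec a\preceq\vec s$, where $P$ is a polynomial. Then $\lambda\vec a.\;\mathbf M(A_1\vec a,\dots,A_k\vec a)\in\mathrm{Poly}$.

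**Lemma 4.** *Every $\mathsf{PV}^\omega_\mu$-definable functional is in $\mathrm{Poly}$.*

*Proof.* Induct on normal terms, abstracting over free variables. For a head variable use (P1). For a head constant or $\mathrm{sg}$, use (P2) with its Kapron–Cook machine; Lemma 2 bounds the arguments. For $\mu m.A$, use (P2) with the oracle $\lambda m.A$. The machine makes at most $A^*+1$ queries, and each query and answer has length at most $A^*$. ∎

## 3. The $\mathsf{ATR}^\omega$ formalism

### Syntax

Expressions $e$ and recursion bodies $B$ are given by
$$
\begin{aligned}
e&::=a\mid x\mid \mathsf{op}\,e\mid\mathsf{down}\,e\,e\mid\mathsf{if}\;e\;\mathsf{then}\;e\;\mathsf{else}\;e\mid\lambda x.e\mid e\,e\mid\mathsf{crec}\,a\,(\lambda_rf.\lambda\vec x.B),\\
B&::=e\mid f\,e_1\cdots e_k\mid\mathsf{if}\;e\;\mathsf{then}\;B\;\mathsf{else}\;B\mid(\lambda y.B)\,e\mid e\,B .
\end{aligned}
$$
Here $a$ is a string constant, and $\mathsf{op}$ adds ($\mathsf c_0,\mathsf c_1$), deletes, or tests a leading symbol. In the grammar for $B$, no $e$ contains $f$. A recursion that avoids the last clause is a *tail recursion*. The last clause admits non-tail recursions in the manner of [DR09].

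The test $|e|\le|e'|$ abbreviates $\mathsf{down}\,(\mathsf c_0e)\,(\mathsf c_0e')$. A $\mathsf{crec}$-expression reduces to
$$\lambda\vec x.\;\mathsf{if}\;|a|\le|x_1|\;\mathsf{then}\;(\lambda\vec x.B')\,\vec x\;\mathsf{else}\;\epsilon,$$
where $B'$ is $B$ with $f$ replaced by the same $\mathsf{crec}$-expression with clock $\mathbf 0a$.

### Types

A *label* is a rational number. It is *oracular* if its numerator in lowest terms is even, and *computational* otherwise. Both kinds are dense. ATR's labels $\Box_d$ and $\diamond_d$ are our $2d$ and $2d+1$. The rationals are only a convenience, since the rules mention just the order and kinds of labels.

The *atomic* types are $[\sigma]_\ell$, for $\sigma$ a simple type and $\ell$ a label. We write $\mathsf N_\ell$ for $[\mathsf N]_\ell$. Types are built from atomic types by $\to$, and erasing labels and brackets gives a type's *shape*. Subtyping is generated by $[\sigma]_\ell\le[\sigma]_{\ell'}$ for $\ell\le\ell'$ and the usual rule for arrows.

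As in [DR07], $(\gamma_1,\dots,\gamma_k)\to\mathsf N_\ell$ with $k\geq 0$ is *unhindered* when each $\gamma_i$ is unhindered and has result label below $\ell$. An *unhindered program* is a closed expression of unhindered type. A *sealed program* is a closed expression of atomic type.

A *lift* is a strictly increasing, kind-preserving map $p$ on a finite set of labels, with $p(\ell)\ge\ell$. Write $\tau\propto p\tau$ when $p$ is a lift defined on the labels of $\tau$. The relation $\propto$ is reflexive and transitive.

A lift extends to any further label $\ell$. If the neighbors of $\ell$ in the domain are $\ell^-<\ell<\ell^+$, choose $p(\ell)$ of the right kind strictly between $\max(\ell,p(\ell^-))$ and $p(\ell^+)$. A missing neighbor imposes no constraint.

### Typing rules

We have the usual rules for variables, abstraction, application, and *Subsumption*, together with the following.

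- *Constants.* $\epsilon:\mathsf N_\ell$ for all $\ell$, and $a:\mathsf N_\ell$ for computational $\ell$.
- *op.* If $e:\mathsf N_\ell$ with $\ell$ computational, then $\mathsf{op}\,e:\mathsf N_\ell$.
- *down, if.* If $e_0:\mathsf N_{\ell'}$ and $e_1,e_2:\mathsf N_\ell$, then $\mathsf{down}\,e_0\,e_1$ and $\mathsf{if}\;e_0\;\mathsf{then}\;e_1\;\mathsf{else}\;e_2$ have type $\mathsf N_\ell$.
- *Shift.* If $e:\tau$ and $\tau\propto\tau'$, then $e:\tau'$.
- *crec.* Let $\gamma=(\mathsf N_{\ell_1},\dots,\mathsf N_{\ell_k})\to\mathsf N_{\ell_0}$. If $B:\mathsf N_{\ell_0}$ under $f:\gamma$ and $x_i:\mathsf N_{\ell_i}$, then the $\mathsf{crec}$-expression has type $\gamma$, subject to two conditions.
  1. Each $\ell_i\le\ell_1$ is oracular. For tail recursions, $i=0$ is exempt.
  2. Sub-bodies have string types, and expressions containing $f$ are shifted or subsumed only at string types.

For $\sigma=(\sigma_1,\dots,\sigma_k)\to\mathsf N$ with $k\ge1$, there are two new rules.

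- *Open.* If $e_0:[\sigma]_\ell$, each $e_i:[\sigma_i]_\ell$, and $\ell<\ell'$, then $e_0\,e_1\cdots e_k:\mathsf N_{\ell'}$.
- *Seal.* Let $\Gamma_0\subseteq\Gamma$ assign only atomic types with labels at most $\ell$. If $\Gamma_0,\vec x:[\vec\sigma]_\ell\vdash e:\mathsf N_{\ell'}$ for some $\ell'$, then $\Gamma\vdash\lambda\vec x.e:[\sigma]_\ell$.

**Remark 5 (Shift).** Each level-1 shift of [DR07] is a lift followed by Subsumption: move the labels up to the result label as far as the result moves, and move higher labels sufficiently far.

We depart from [DR07] in two places. Like [DR09], we do not shift the recursion variable. We also replace the level-2 rule, which is unsound as printed. Flat argument types contribute nothing to the quantity $D$ defined there, so $(\mathsf N_0\to\mathsf N_0)\to\mathsf N_2$ shifts to $(\mathsf N_4\to\mathsf N_4)\to\mathsf N_2$. The identity $\lambda y.(\lambda g.g\,\epsilon)(\lambda z.y)$ then has type $\mathsf N_4\to\mathsf N_2$, and a recursion can lengthen its clock bound forever.

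### Semantics

Fix a type structure $\mathcal A$: the full hierarchy, the total continuous functionals, or $\mathcal M$. Expressions run on the call-by-value CEK machine of [DR07]. Its steps have constant cost, except that variable lookups, $\mathsf{down}$, and oracle answers cost time linear in the strings involved.

Every functional in $\mathcal A$ is available as an oracle. A value $v$ *computes* $a\in\mathcal A$ if $v$, applied to any full list $\vec b$ of strings and oracles, halts with $a(\vec b)$. An oracle $F$ collects its arguments $\vec v$. If these compute $\vec a$, it answers $F(\vec a)$. These clauses are read inductively.

Inputs may also be programs, which take time and call their own arguments. To cover them we keep separate size and cost bounds, as in [BDKV25].

**Definition 6 (Inputs).** For $\sigma=(\sigma_1,\dots,\sigma_k)\to\mathsf N$, let $\sigma^c=(\sigma_1,\sigma_1^c,\dots,\sigma_k,\sigma_k^c)\to\mathsf N$. For a value $v$, and for $a\in\mathcal A_\sigma$, $s\in\mathcal L_\sigma$, and $c\in\mathcal L_{\sigma^c}$, write $v\Vdash(a,s,c)$ when:

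- $a\preceq s$; and
- whenever $v_i\Vdash(a_i,s_i,c_i)$ for all $i$, applying $v$ to $\vec v$ halts with $a(\vec a)$ at cost at most $c(s_1,c_1,\dots,s_k,c_k)$.

We call such a quadruple an *input*. For $k=0$ the definition says that $v=a$ and $|a|\le s$.

A simultaneous induction on types gives two facts. If $v\Vdash(a,s,c)$, then $v$ computes $a$. Also, an oracle $a\preceq s$ is an input with cost bound $s(\vec s)+O(1)$. Bounds may be infinite, so every oracle is an input. Halting is required even then.

The precise meaning of Theorem 1(a) is that the program evaluates to some $v\Vdash(a,s,c)$ with $s$ and $c$ closed polynomials. For unhindered programs we take $\mathcal A=\mathcal M$.

## 4. Size bounds

The arguments of §§4–5 run in two settings at once. In the *basic setting*, "term" means $\mathsf{PV}^\omega$-term and $\mathcal A$ is any of our three structures. In the *search setting*, it means $\mathsf{PV}^\omega_\mu$-term and $\mathcal A=\mathcal M$. Terms with the same meaning are identified, and inequalities are asserted for all values of the variables.

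### 4.1. Confinement

A term is confined to $U$ when the variables outside $U$ can affect its value but cannot push its size past a bound determined by $U$.

**Definition 7.** The relation "$A$ is *confined to* the set of variables $U$" is generated by the following rules.

- **(C1)** Variables in $U$ are confined to $U$. So is a closed term applied to zero or more terms confined to $U$.
- **(C2)** If $A$ and $A'$ are string terms, $A$ is confined to $U$, and $|A'|\le|A|$, then $A'$ is confined to $U$.
- **(C3)** *(Search setting only.)* If $A$ is confined to $U\cup\{z\}$, then $\lambda z.A$ is confined to $U$.

Induction on these rules gives the **substitution property**: if $A$ is confined to $U$, and $\theta$ sends each variable of $U$ to a term confined to $U'$, then $A\theta$ is confined to $U'$. Nothing is required of $\theta$ outside $U$.

**Lemma 8 (Search).** *Let the string term $A(m)$ be confined to $U$, with $m\notin U$. Then the least tally $M$ with $|A(M)|\le M$ exists and is given by a term confined to $U$.*

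*Proof.* *The search setting.* A term confined to $U$ equals one whose unguarded variables lie in $U$. This is clear for (C1) and (C3). For (C2), a bounded recursion rebuilds $A'$ from $A$ and from
$$\lambda i,b.\;\mathrm{sg}(\text{“the $i$th symbol of $A'$ is $b$”}).$$
So we may take $M=\mu m.A$.

*The basic setting.* By induction, a term confined to $U$ equals some $P\,A_1\cdots A_n$, where the $A_i$ are string terms with $|A_i|\le|P_i\,A_1\cdots A_{i-1}|$, and where $P$ and the $P_i$ have their free variables in $U$. Rule (C1) concatenates such lists, and (C2) appends $A'$.

Consider an OTM with inputs $p,p_i,g_i$. For $j=0,1,\dots$, it computes
$$y_i=\mathit{down}\big(g_i(j),\,p_i(y_1,\dots,y_{i-1})\big)\qquad(i=1,\dots,n),$$
and it outputs $j$ as soon as $|p(\vec y)|\le j$. On all inputs, the $|y_i|$ and $|p(\vec y)|$ are bounded by a second-order polynomial in $|p|$ and the $|p_i|$, independently of $j$. So the machine runs in second-order polynomial time, and by Kapron–Cook it computes a BFF. Applying this BFF to $P$, the $P_i$, and the $\lambda m.A_i$ gives $M$.

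In both settings, minimality gives $M\le|A(M\dot-1)|$. Hence $M$ is confined to $U$ by substitution and (C2). ∎

### 4.2. Safe bounds

A *world* $W$ is a finite set of simply typed variables, each with a label. Its subsets $W_{<\ell}$ and $W_{\le\ell}$ are selected by label. Let $\odot_\ell$ be $+$ for computational $\ell$ and $\max$ for oracular $\ell$.

A string term $A$ is *$\ell$-safe over $W$* when, for some $Q$ confined to $W_{<\ell}$,
$$|A|\;\le\;|Q|\;\odot_\ell\;\max\{\,|y| : y\in W \text{ is a string variable of label }\ell\,\}.$$
Here $\max\emptyset=0$, and $A$ and $Q$ may have free variables outside $W$. This is the form of bound used in [BC92, DR07], with a confined term in place of a polynomial.

An $\ell$-safe term is confined to $W_{\le\ell}$, and a string term confined to $W_{<\ell}$ is $\ell$-safe. Safety is preserved when a string variable of label $\ell'$ is replaced by an $\ell'$-safe term. This follows from the substitution property and the associativity of $\odot_\ell$.

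The next lemma makes an iteration definable even though no bound on its values is supplied.

**Lemma 9 (Iteration).** *Let $x_1,\dots,x_k$ be new string variables with labels $\ell_1,\dots,\ell_k$, and let $n$ be another new variable. Suppose each $X_i^0$ is $\ell_i$-safe over $W$, and each $S_i(\vec x,n)$ is $\ell_i$-safe over $W,\vec x$. Their other free variables lie in $W$.*

*(a) There are terms $X_i(n)$ with $X_i(0)=X_i^0$ and $X_i(j+1)=S_i(\vec X(j),j)$.*

*(b) Give $n$ a label $\kappa$ such that every $\ell_i\le\kappa$ is oracular. Then $X_i(n)$ is $\ell_i$-safe over $W,n$.*

*Proof.* Let $t_1<\dots<t_r$ be the distinct $\ell_i$. Say that component $i$ has *tier* $h$ when $\ell_i=t_h$. Choose one term $Q_h(\vec x,n)$, confined to $(W,\vec x)_{<t_h}$, that witnesses the safety of all $X_i^0$ and $S_i$ of tier $h$. Let $y_h$ be the maximum length of the string variables of $W$ with label $t_h$.

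Consider any sequence $\vec z(j)$ with $|z_i(0)|\le|X_i^0|$ and $|z_i(j+1)|\le|S_i(\vec z(j),j)|$. Put $q_h=\max_{j\le n}|Q_h(\vec z(j),j)|$. By induction on $j<n$, the tier-$h$ values $X_i^0$ and $S_i(\vec z(j),j)$ have length at most
$$
\begin{cases}\max(y_h,q_h),&\text{if $t_h$ is oracular;}\\ y_h+(n+1)\,q_h,&\text{if $t_h$ is computational.}\end{cases}\tag{1}
$$
If $\vec z$ is given by terms, then $q_h=|Q_h(\vec z(I),I)|$ for a term $I\le n$, since a maximizing index can be found by a recursion bounded by $n$.

*Part (a).* Take new variables $b_1,\dots,b_r$. Let $\vec Y(j)$ follow the required recurrence, except that every tier-$h$ value, including the initial one, is passed through $\mathit{down}(\cdot,b_h)$. Then $\vec Y$ is definable by $\mathsf R$, and its tier-$h$ components are confined to $\{b_h\}$.

Let $E_h$ be a term of length $y_h+(n+1)q_h$ for $\vec z=\vec Y$. By substitution, $E_h$ is confined to $W\cup\{n,b_1,\dots,b_{h-1}\}$. If $|E_h|\le|b_h|$ for all $h$, then by (1) nothing is cut off through step $n$.

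We solve these inequalities from the top down. Lemma 8 gives a term for $b_r$ that satisfies the $r$th inequality for all $b_1,\dots,b_{r-1}$. Substituting it into $E_1,\dots,E_{r-1}$ preserves their confinement. Now solve for $b_{r-1}$, and continue. Substituting the solutions into $\vec Y(n)$ gives $\vec X(n)$.

*Part (b).* Induct on $h$, using (1) with $\vec z=\vec X$. The index $I\le n$ is $\kappa$-safe over $W,n$. So the lower-tier components of $\vec X(I)$ are safe at their labels, and $Q_h(\vec X(I),I)$ is confined to $(W,n)_{<t_h}$. This settles the oracular case. If $t_h$ is computational, then $\kappa<t_h$, so a term of length $(n+1)q_h$ is also confined to $(W,n)_{<t_h}$. ∎

## 5. Time bounds

We use a Kripke logical relation. A *point* of a world $W$ assigns an input $v_y\Vdash(a_y,s_y,c_y)$ to each $y\in W$. At a point, terms over $W$ are evaluated using the $a_y$, and polynomials using the $s_y$ and $c_y$. A *family* over $W$ is a function on points. It also counts as a family over any larger world.

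**Definition 10.** Let $\mathcal K_{\sigma,\ell}(W)$ consist of the families $V$ of values such that $V\Vdash(A,s,c)$ at every point, for some type-$\sigma$ term $A$ confined to $W_{\le\ell}$ and some polynomials $s,c$. Define $\mathcal R_\tau(W)$ and $\mathcal E_\tau(W)$ by induction on the number of arrows in $\tau$.

- $\mathcal R_{\mathsf N_\ell}(W)$ consists of the families of strings given by $\ell$-safe terms over $W$.
- $\mathcal R_{[\sigma]_\ell}(W)=\mathcal K_{\sigma,\ell}(W)$ for $\sigma\ne\mathsf N$.
- $V\in\mathcal R_{\tau_1\to\tau_2}(W)$ when, for all $(\tau_1\to\tau_2)\propto(\tau_1'\to\tau_2')$, all $W'\supseteq W$, and all $V'\in\mathcal R_{\tau_1'}(W')$, the runs applying $V$ to $V'$ form a family in $\mathcal E_{\tau_2'}(W')$.
- A family of runs is in $\mathcal E_\tau(W)$ when all of them halt, one polynomial bounds their costs, and their results form a family in $\mathcal R_\tau(W)$.

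By Lemma 2 and §4.2,
$$\mathcal R_{\mathsf N_\ell}(W)\subseteq\mathcal K_{\mathsf N,\ell}(W)\subseteq\mathcal R_{\mathsf N_{\ell'}}(W)\qquad\text{for }\ell<\ell'.\tag{2}$$

**Lemma 11.** *(a) $\mathcal R_\tau(W)\subseteq\mathcal R_{\tau'}(W')$ if $W\subseteq W'$ and either $\tau\propto\tau'$ or $\tau\le\tau'$.*

*(b) Suppose $V\vec V\in\mathcal E_{\tau_0'}(W')$ for every lift $(\vec\tau')\to\tau_0'$ of $(\vec\tau)\to\tau_0$, every $W'\supseteq W$, and all $V_i\in\mathcal R_{\tau_i'}(W')$. Then $V\in\mathcal R_{(\vec\tau)\to\tau_0}(W)$.*

*Proof.* (a) Enlarging the world is immediate, as are the atomic cases. For $\propto$ at arrow types, use transitivity. For $\le$, extend the given lift of $\tau'$ to the labels of $\tau$. Lifts preserve $\le$, so the induction hypothesis applies to arguments and results.

(b) Induct on the number of arguments. Every $\mathcal R_\tau$ contains the value $\lambda\vec x.\epsilon$. Thus the run $V\,V_1$ begins a full application with dummy arguments, and so halts at polynomial cost. Its result satisfies the hypothesis for the remaining type. Indeed, a further lift $q$ of that type extends to $\tau_1'$, and $V_1\in\mathcal R_{q\tau_1'}$ by (a). ∎

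**Theorem 12 (Soundness).** *Suppose $\Gamma\vdash e:\tau$, and $\rho(x)\in\mathcal R_{\Gamma(x)}(W)$ for each $x$. Then the runs of $e$ under $\rho$ form a family in $\mathcal E_\tau(W)$.*

*Proof.* Induct first on the nesting depth of $\mathsf{crec}$ in $e$, and then on the height of the derivation.

Applying a lift $p$ to all labels of a derivation gives a derivation of the same height. In particular, a Shift by $q$ becomes a Shift by $pqp^{-1}$. By Lemma 11(a), $\rho$ also fits $p\Gamma$. So whenever we must consider a lift of $\tau$, we extend it and relabel the derivation.

**Cases:** *Variables, application, Subsumption, Shift.* These follow from Definition 10 and Lemma 11(a).

**Case:** *Abstraction.* Relabel, extend $\rho$ by the argument, and use the induction hypothesis.

**Cases:** *Constants, op, down, if.* The value is given by the evident term. It is safe, because $\mathsf{op}$ adds at most one symbol at a computational label, $\mathsf{down}$ is bounded by its second argument, and a conditional is bounded by its longer branch. Lemma 2 bounds the additional costs.

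**Case:** *Open.* By (2), the operator and arguments are inputs given by polynomials and by terms $A_0,\dots,A_k$ confined to $W_{\le\ell}$. Definition 6 gives a polynomial cost. The value $A_0A_1\cdots A_k$ is confined to $W_{\le\ell}$, and hence is $\ell'$-safe.

**Case:** *Seal.* Let $\vec y$ be the variables of $\Gamma_0$. Apply the induction hypothesis in the world $\vec y,\vec x$, binding each variable to its own input. This gives a term $A$ and a cost polynomial for the body, valid on all inputs. Each $\rho(y)$ is an input given by polynomials and by a term $A_y$ confined to $W_{\le\ell}$. So the closure is an input for $(\lambda\vec y,\vec x.A)\,\vec A_y$, which is confined to $W_{\le\ell}$ by (C1). Its bounds come from Lemma 2 and substitution into the cost polynomial.

**Case:** *crec.* By Lemma 11(b) and relabeling, it suffices to treat a full application to arguments given by $\ell_i$-safe terms $X_i^0$.

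We first extract some $f$-free expressions from the body. Let $B^{\rm ret}$ be $B$ with each call of $f$ replaced by a new variable $r:\mathsf N_{\ell_0}$. Define $B^i$, the $i$th argument of the call, by
$$e^i=\epsilon,\qquad (f\,\vec e)^i=e_i,\qquad (e\,B)^i=B^i,\qquad ((\lambda y.B)\,e)^i=(\lambda y.B^i)\,e,$$
and by passing into both branches of conditionals. Define $B^?$ in the same way, but with $(f\,\vec e)^?=\mathbf 0$. It tells whether a call occurs.

These expressions are well typed, with $B^i:\mathsf N_{\ell_i}$ and $B^{\rm ret}:\mathsf N_{\ell_0}$, and they have smaller $\mathsf{crec}$-depth. Apply the induction hypothesis over $W,\vec x$, adding $r$ for $B^{\rm ret}$. We get cost polynomials and safe terms $S_i(\vec x)$, $S_?(\vec x)$, and $S_{\rm ret}(\vec x,r)$.

*The descent.* Choose $\kappa>\ell_1$ so that none of $\ell_0,\dots,\ell_k$ lies in $(\ell_1,\kappa]$. Lemma 9 gives terms $\vec X(n)$ for the arguments at recursion depth $n$, safe over $W,n$. Since $\ell_1<\kappa$, the term $X_1(n)$ is confined to $W_{\le\ell_1}$.

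Lemma 8, applied to $\mathbf 0X_1(n)$, gives a term $M$ confined to $W_{\le\ell_1}$ with $|X_1(M)|<M$. The clock test fails at depth $M$. So a search bounded by $M$ defines the first depth $D$ at which the clock test fails or $S_?$ is false. Any term of length at most $M$ is $\kappa$-safe over $W$.

*The return.* The value $Z^0$ returned at depth $D$ is $\epsilon$ or $S_{\rm ret}(\vec X(D),\epsilon)$, according to the clock test. It is $\ell_0$-safe over $W$. For a tail recursion it is the final value. Otherwise the final value is $Z(D)$, where
$$Z(0)=Z^0,\qquad Z(j+1)=S_{\rm ret}\big(\vec X(D\dot-(j+1)),\,Z(j)\big).$$
The index $D\dot-(n+1)$ is $\kappa$-safe over $W$, so this step is $\ell_0$-safe over $W,r$. If $\ell_0\le\kappa$, then $\ell_0$ is oracular by the typing rule. Lemma 9 therefore makes $Z(D)$ an $\ell_0$-safe term over $W$.

*The cost.* Apart from the one call it makes, depth $j$ costs at most the costs of the $B^i$ and $B^{\rm ret}$, plus $O(1+j+\sum_i|X_i(j)|)$. By Lemma 2, polynomials over $W$ bound $D$ and all arguments and returned values at depths $j\le D$. Summing over the $D+1$ depths gives a polynomial. ∎

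Unhindered inputs need one more step. It is the only place in the soundness proof that requires the rule (C3).

**Lemma 13.** *In the search setting, let $\gamma$ be unhindered with shape $\sigma$ and result label $\ell$, and let $\kappa<\ell$. Then*
$$\mathcal K_{\sigma,\kappa}(W)\subseteq\mathcal R_\gamma(W)\subseteq\mathcal K_{\sigma,\ell}(W).$$

*Proof.* Induct on $\sigma$. The base case is (2).

For the first inclusion, use Lemma 11(b). A lift of $\gamma$ is unhindered, with result label $\ell'\ge\ell$. By induction, arguments of the lifted types lie in classes $\mathcal K$ with labels below $\ell'$. Now argue as for *Open*.

For the second, let $V\in\mathcal R_\gamma(W)$. Add variables $\vec z$ of the argument shapes, with a label below all labels of $\gamma$. By induction they are admissible arguments. So $V\vec z$ has polynomial cost and a value $A$ confined to $W_{\le\ell}\cup\{\vec z\}$. Hence $V$ is an input for $\lambda\vec z.A$ with polynomial bounds, and $\lambda\vec z.A$ is confined to $W_{\le\ell}$ by (C3). ∎

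Take $W=\emptyset$ in Theorem 12. In the basic setting, we find that a sealed program has polynomial bounds and computes a BFF. In the search setting, Lemma 13 shows that an unhindered program has polynomial bounds and is $\mathsf{PV}^\omega_\mu$-definable.

The proofs are effective. Membership in $\mathcal R_\tau$ is witnessed at atomic types by terms and polynomials, and at arrow types by an algorithm that transforms witnesses. Each case above constructs such witnesses. This proves Theorem 1(a) and the soundness halves of (b) and (c).

**Scholium 14 (Hindered inputs).** The cost bound of [DR07] also covers free variables of types $(\mathsf N_{\ell_1},\dots,\mathsf N_{\ell_k})\to\mathsf N_\ell$ with well-tempered values. Such a value $f$ satisfies
$$|f(\vec x)|\le|h(\vec x')|\odot_\ell\max_{\ell_i=\ell}|x_i|$$
for some $h$, where $\vec x'$ lists the arguments with labels below $\ell$. Put variables $f,h$ in the world with a low label, and consider the oracle that applies $\mathit{down}$ to $f(\vec x)$ and this bound. By §4.2 and Lemma 11(b), it lies in $\mathcal R$ at the given type. It equals $f$ when the bound holds. So Theorem 12 covers these inputs too, with costs polynomial in $|f|$ and $|h|$.

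## 6. Complexity-theoretic completeness

Let $p$ be a strictly increasing map from $\omega$ to the positive even integers. For $\sigma=(\vec\sigma)\to\mathsf N$, put $\sigma^p=(\vec\sigma^{\,p})\to\mathsf N_{p(\mathit{level}(\sigma))}$. Call such types *graded*. They are unhindered, and $\sigma^p\propto\sigma^q$ when $p\le q$ pointwise.

**Lemma 15.** *Each constant of $\mathsf{PV}^\omega$ is computed by a tail-recursive program of graded type.*

*Proof.* For a polynomial-time function, use the concatenation and duplication programs of [DR07] at increasing labels to build a long enough clock. Then simulate a Turing machine by a tail recursion, keeping the configuration at a computational label above the clock's.

For $\mathsf R$, take $y,x:\mathsf N_2$, $\;g:(\mathsf N_2,\mathsf N_2)\to\mathsf N_4$, and $h:\mathsf N_2\to\mathsf N_4$. Let $u^+$ compute the suffix of $x$ of length $|u|+1$, brought to type $\mathsf N_2$ by $\mathsf{down}(\cdot)\,x$. Use
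$$\mathsf{crec}\;\epsilon\;\big(\lambda_rf.\lambda c,u,r.\;\mathsf{if}\;|x|\le|u|\;\mathsf{then}\;r\;\mathsf{else}\;f\,c\,u^+\,(\mathsf{down}\,(g\,u^+r)\,(h\,u^+))\big)\;x\;\epsilon\;y,$$
with $f:(\mathsf N_2,\mathsf N_2,\mathsf N_4)\to\mathsf N_4$ and with $g$ shifted by 2. ∎

*Proof of Theorem 1(c).* We translate each normal string term $t$ to an expression $t'$ that computes it, maintaining this invariant:

> Given graded types for the unguarded variables of $t$, there is an $\ell$ such that $t':\mathsf N_\ell$ under every graded typing of its remaining variables.

**Case:** $t=\mathrm{sg}(u)$. Take $\mathsf{if}\;u'\;\mathsf{then}\;\mathbf 0\;\mathsf{else}\;\epsilon$, of type $\mathsf N_1$.

**Case:** $t=x\,t_1\cdots t_k$, where $x:\sigma^p$ is a variable or a constant. Translate the bodies of the $t_i$, and choose $q(0)<q(1)<\cdots$ in turn, with $q\ge p$. The bound variables of a level-$j$ argument are typed by $q(0),\dots,q(j-1)$. The induction hypothesis then gives a label for its body. Take $q(j)$ at least as large as all these labels. Finally, shift $x$ to $\sigma^q$. The choices depend only on the types of unguarded variables.

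**Case:** $t=\mu m.u$. Since $m$ is guarded, there is an even $h$ with $u':\mathsf N_h$ however high the label of $m$ is. Take
$$\mathsf{crec}\;\epsilon\;\big(\lambda_rf.\lambda c,m.\;\mathsf{if}\;|u'|\le|m|\;\mathsf{then}\;m\;\mathsf{else}\;f\,u'\,(\mathsf c_0m)\big)\;\epsilon\;\epsilon,$$
with $f:(\mathsf N_h,\mathsf N_{h+1})\to\mathsf N_{h+1}$. At depth $j$ we have $m=j$, and a call is made only if $|u'|\ge j+1$. So the clock never interrupts the search. ∎

This translation uses only tail recursion, and uses neither *Seal* nor *Open*. Hence $\mathrm{ATR}_\sigma$ is unchanged if those additions are dropped.

*Proof of Theorem 1(b).* Let $e$ be an unhindered program of level 1 or 2, and let $\kappa$ lie below the labels of its type. By *Open* and Subsumption, the $\eta$-expansion $\hat x_i$ of a variable $x_i:[\sigma_i]_\kappa$ has the type of $e$'s $i$th argument. So $\lambda\vec x.\,e\,\hat x_1\cdots\hat x_k$ is an equivalent sealed program. In particular, each constant of $\mathsf{PV}^\omega$ has a sealed program.

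Now every normal string term $x\,t_1\cdots t_k$ of $\mathsf{PV}^\omega$ is typable in every atomic context. Choose $\ell$ above the context's labels. Type the bodies of the arguments by induction, with their bound variables at label $\ell$, and apply *Seal* to those of arrow shape. Raise the head and arguments to a common label, and apply *Open*. For a closed term of arrow type, a final *Seal* gives the program. ∎

The first paragraph also proves that $\mathrm{ATR}_\sigma=\mathrm{BFF}_\sigma$ at levels at most 2. Part (c) and Lemma 4 give $\mathrm{BFF}_\sigma\subseteq\mathrm{ATR}_\sigma\subseteq\mathrm{Poly}_\sigma$ for all $\sigma$. From now on we work in the search setting.

## 7. Type-level 3

### 7.1. Beyond basic feasibility

The following argument adapts Kleene's tree.

**Theorem 16.** *Some $\Theta\in\mathrm{ATR}$ of type $((\mathsf N\to\mathsf N)\to\mathsf N)\to\mathsf N$ differs from each term of Gödel's $\mathsf T$ on some basic feasible argument.*

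*Proof.* Let $\chi(m,z)$ be the polynomial-time predicate "machine $z$ halts on input $z$ within $|m|$ steps, with output $\epsilon$." Put
$$\chi_m=\lambda z.\,\mathrm{sg}(\chi(m,z)),\qquad \Theta(H)=\mu m.\,H(\chi_m).$$

Say that $g$ is *caught at $n$* if some machine $z$ with $|z|\le n$ halts on $z$ within $n$ steps, and its output has the same truth value as $g(z)$. Let $H(g)$ be the least such $n$, if there is one. Every total computable $g$ is caught, through its own code. On the other hand, $\chi_m$ is not caught at any $n\le m$.

Let $H_n$ perform the same search, but return $n$ on reaching $n$. It inspects only the truth values of $g$ at finitely many fixed strings, so it is a BFF. We have $H_n(\chi_m)>m$ for $m<n$, and $H_n\le n$. Hence $\Theta(H_n)=n$.

Let $t$ be a closed $\mathsf T$-term, read in call-by-name PCF. Call a closed PCF term *total* if it converges (at ground type) or takes total terms to total terms. All $\mathsf T$-terms are total. So is $H$, since total terms of type $\mathsf N\to\mathsf N$ are computable. Therefore $t\,H$ converges to some $v$.

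In the Scott model, $H$ is the supremum of the searches $H_n^-$ that diverge on reaching $n$, and $H_n^-$ lies below $H_n$. By continuity, $t\,H_n=v$ for all large $n$. So $t$ differs from $\Theta$ on some $H_n$. ∎

BFFs are $\mathsf T$-definable. By coding, $\mathrm{BFF}_\sigma\ne\mathrm{ATR}_\sigma$ for every $\sigma$ of level at least 3.

### 7.2. Finding witnesses

To simulate a polynomial-time machine, a program needs a clock, but it has no access to the majorants of its inputs. We shall replace an input $F$ by a smaller one, without changing the result of a given computation, so that the time bound for the new input is definable. The first step is to locate an argument on which two inputs differ.

The next lemma is a form of Grilliot's trick [Gri71]; see also [Esc13].

**Lemma 17.** *Let $u$ be a string term with a predicate variable. For $n\le\infty$, let $u(n)$ be its value at the predicate $\lambda y.\,|y|<n$. Let $L$ be the least $k$ with $u(k+1)\ne u(0)$, or $\infty$ if there is none. There is a term $\mathrm{Ex}$ such that, if $u(\infty)\ne u(0)$, then for all $p$,*
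$$\mathrm{Ex}(p)\iff p(k)\text{ holds for some finite }k\le L.$$

*Proof.* Let $n_p$ be the minimum of $L+1$ and the least $k$ with $p(k)$. The predicate $k<n_p$ is definable: it says that $\neg p(i)$ and $u(i)=u(0)$ for all $i\le k$. Let $\mathrm{Ex}(p)$ be the test $u(n_p)=u(0)$. If a suitable $k$ exists, then $n_p$ is finite and at most $L$, and the test succeeds. Otherwise $n_p=L+1$, and it fails. ∎

Fix a normal string term $t(F)$, where $F:(\mathsf N\to\mathsf N)\to\mathsf N$ and all other free variables are strings. All bound variables of $t$ are then strings. A *call* is a string $y$ coding an occurrence of $F$ in $t$, together with values for the bound variables in scope there.

Given $F_1$, $F_2$, and a predicate $h$, let $t_h$ answer the call $y$ by $F_2$ if $h(y)$ holds, and by $F_1$ otherwise. Writing this test as $\mathrm{sg}(h(y))$ keeps all searches guarded, so $t_h$ is a term. So is $g_{h,y}$, the function passed at call $y$ in $t_h$. (Use $\lambda z.\epsilon$ if $y$ is not a call.)

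Say that $g$ *separates* if $F_1(g)\ne F_2(g)$. Then:
$$\text{if } t_h\ne t_{h'},\text{ then } g_{h,y}\text{ separates for some $y$ at which $h$ and $h'$ differ.}\tag{3}$$
Otherwise, by induction, every subterm would have the same values under $h$ and $h'$.

**Lemma 18 (Witnesses).** *There is a term $w$ such that, whenever $t(F_1)\ne t(F_2)$, some separating $g$ satisfies $w(z,b)=\mathit{down}(g(z),b)$ for all $z$ and $b$.*

*Proof.* Apply Lemma 17 to $u=t_h$, so that $u(0)=t(F_1)$ and $u(\infty)=t(F_2)$. Order strings by length and then lexicographically. Define a term $g^{(k)}$, in the tally $k$, by cases.

- If $u(k)\ne u(k+1)$, a binary search of $k$ rounds finds a $y$ of length $k$ such that $t_h$ differs for the predicates "${<}\,y$" and "${\le}\,y$". Let $g^{(k)}=g_{<y,\,y}$. It separates by (3).
- Otherwise let $g^{(k)}=g_{\mathrm{false},\,y}$, where $y$ is the $k$th string.

Some finite $k\le L$ has $g^{(k)}$ separating. If $L$ is finite, $k=L$ works. If $L=\infty$, apply (3) to the two constant predicates.

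Let $k_0$ be the least such $k$. Any definable yes/no question about $g^{(k_0)}$ is answered by applying $\mathrm{Ex}$ to the predicate "$k$ is least with $g^{(k)}$ separating, and the answer for $g^{(k)}$ is yes." Let $w(z,b)$ ask in this way for the first $|b|+1$ symbols of $g^{(k_0)}(z)$. ∎

The number $k_0$ is never written down, and may be far too large to write.

### 7.3. Trimming an input

Let $\beta:\mathsf N\to\mathsf N$ be a variable, and put
$$g{\restriction}k=\lambda z.\;\mathit{down}\big(g(z),\,\beta(k+|z|)\big).$$
For every term $g$, the term $F(g{\restriction}k)$ is confined to $\{F,\beta,k\}$, by (C1)–(C3).

For a finite or infinite sequence $b$ of numbers, define
$$
F^b(g)=\begin{cases}\epsilon,&\text{if } F(g{\restriction}k)=F(g)\text{ and }|F(g)|>\max(k,b_k)\text{ for some index $k$ of $b$};\\ F(g),&\text{otherwise.}\end{cases}
$$
Only indices $k<|F(g)|$ matter, so $F^b$ is definable. It is confined to $\{F\}$, since $|F^b(g)|\le|F(g)|$. For infinite $b$,
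$$g=g{\restriction}k\quad\text{implies}\quad|F^b(g)|\le k+b_k.\tag{4}$$

**Lemma 19 (Trimming).** *There is a term $b:\mathsf N\to\mathsf N$, confined to $\{F,\beta\}$, with $t(F^b)=t(F)$.*

*Proof.* Let $l$ be a list of $k$ numbers, and let $(l,n)$ be its extension by $n$. Take $w$ from Lemma 18 for $F^l$ and $F^{(l,n)}$, and put
$$E(n)=F\big((\lambda z.\,w(z,\beta(k+|z|))){\restriction}k\big).$$
If $t(F^{(l,n)})\ne t(F^l)$, then $E(n)=F(g{\restriction}k)$ for a separating $g$. By the definition of $F^{(l,n)}$, this string has length greater than $n$.

Lemma 8 gives a term $\nu(l,k)$, confined to $\{F,\beta,k\}$, with $|E(\nu)|\le\nu$. Hence $t(F^{(l,\nu)})=t(F^l)$.

Put $b_k=\nu(\langle b_0,\dots,b_{k-1}\rangle,k)$. The list is a term in $k$, by Lemma 9(a). To see this, give the list variable label 1, give $k$ and the other parameters label 0, and append $\nu(l,\min(j,k))$ at step $j$. By substitution and (C3), $b$ is confined to $\{F,\beta\}$. Every finite initial segment $l$ of $b$ has $t(F^l)=t(F)$.

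If $t(F^b)=t(F)$, then $b$ will do. Otherwise, apply Lemma 17 with $u(n)$ the value of $t$ after trimming by the first $n$ entries of $b$. Here $L=\infty$, so $\mathrm{Ex}$ is an unbounded existential quantifier over numbers, and hence over strings.

Let $g_y$ be the function passed at call $y$ in $t(F)$. For fixed $k$, the lengths $|F(g_y{\restriction}k)|$ are bounded, because $F\in\mathcal M$. The least $y$ attaining their maximum is described by a formula with string quantifiers. So $\mathrm{Ex}$ computes each value of $g_y{\restriction}k$, symbol by symbol. Call the resulting term $\tilde g$, and put $b'_k=|F(\tilde g{\restriction}k)|$.

Then $b'$ is confined to $\{F,\beta\}$. By maximality, $F^{b'}(g_y)=F(g_y)$ for every $y$. So $t(F^{b'})=t(F)$ by (3).

Finally, choose between $b$ and $b'$ by testing whether $t(F^b)=t(F)$. The result is confined to $\{F,\beta\}$ by (C2) and (C3). ∎

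### 7.4. Completeness for polynomial time

**Theorem 20.** *Let $T(\vec a,j)$ be a definable predicate, where $\vec a$ has levels at most 2. Let $P$ be a polynomial such that, whenever $\vec a\preceq\vec s$, some number $j\le P(\vec s)$ satisfies $T(\vec a,j)$. Then a term $J(\vec a)$ bounds the least such $j$.*

*Proof.* By coding and Lemma 2, we may assume that $\vec a$ is a single $F:(\mathsf N\to\mathsf N)\to\mathsf N$, with majorant $s$. The normal form of $P$ is built from numerals, number variables, $+$, $\cdot$, and subterms $s(\lambda z.Q)$. For $e\geq1$, put
$$P_0(k)=(k+2)^e,\qquad P_{i+1}(k)=\big(k+2+s(\lambda z.\,P_i(k+z))\big)^e .$$
These are monotone in $k$, $i$, and $e$. By induction, a normal polynomial whose number variables are at most $k$ is bounded by $P_i(k)$ for large $i$ and $e$. Sums and products are handled by doubling $e$, and an application of $s$ by increasing $i$. Fix $d$ and $e$ with $P\le P_d(0)$.

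Let $t(F)$ say that $T(F,j)$ holds for some $j\le m$. Start with $F_0=F$ and $\beta_0=P_0$. Given $F_i$ and $\beta_i$, take $b^i$ from Lemma 19, and put
$$F_{i+1}=F_i^{\,b^i},\qquad\beta_{i+1}(k)=(2k+2+b^i_k)^e .$$
These terms may contain $m$, but by substitution they are all confined to $\{F\}$. Also $t(F_d)=t(F)$.

Take $s=|F_d|$. We claim that $P_i(k)\le\beta_i(k)$ for all $i\le d$. Assume this for some $i<d$, and let $g\preceq\lambda z.P_i(k+z)$. Then $g=g{\restriction}k$ with respect to $\beta_i$. By (4),
$$|F_d(g)|\le|F_{i+1}(g)|\le k+b^i_k,$$
which gives the claim for $i+1$.

The hypothesis, applied to $F_d$, now shows that $T(F_d,j)$ holds for some $j\le\beta_d(0)$. Since $\beta_d(0)$ is confined to $\{F\}$, Lemma 8 gives a term $J$ such that $\beta_d(0)\le m$ at $m=J$. For this $m$, the statement $t(F_d)$ is true, and hence so is $t(F)$. ∎

**Corollary 21.** *$\mathrm{ATR}_\sigma=\mathrm{Poly}_\sigma$ when $\mathit{level}(\sigma)\le3$.*

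*Proof.* Induct on Definition 3. If a conclusion has level at most 3, so do its premises. Rule (P1) is a $\lambda$-definition.

For (P2), the configuration of $\mathbf M$ at time $j$ is a BFF of its inputs and the tally $j$, by Kapron–Cook. So "$\mathbf M(A_1\vec a,\dots,A_k\vec a)$ has halted by time $j$" is definable. Theorem 20 supplies a time $J(\vec a)$ at which to read the output. Now apply Theorem 1(c). ∎

## 8. Type-level 4 and above

At level 4, two different answers can show that a long value exists while no term can reach it. Using such a difference to justify a long output comes from Seth's type-3 example [Set95, IKR02].

**Theorem 22.** *$\mathrm{ATR}_\sigma\ne\mathrm{Poly}_\sigma$ when $\mathit{level}(\sigma)\ge4$.*

*Proof.* For $F:(\mathsf N\to\mathsf N)\to\mathsf N$ and a string $x$, let $X(h)$ be the predicate $|F(\mathrm{sg}\circ h)|\ge2^{|x|}$. Define
$$\Psi(\Phi,F,x)=\begin{cases}\mathbf 0^{2^{|x|}},&\text{if }\Phi(X)\ne\Phi(\lambda h.\epsilon);\\ \epsilon,&\text{otherwise.}\end{cases}$$
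The two strings compared are BFFs of the inputs. If they differ, some $h$ satisfies $X$, so $2^{|x|}\le s(\lambda z.1)$ for every majorant $s$ of $F$. Thus $\Psi\in\mathrm{Poly}$ by (P2). The same argument applies after coding the three inputs into an argument of $\sigma$. It remains to show that $\Psi$ is not definable.

Choose $\{\epsilon,\mathbf 0\}$-valued functions $h_0,h_1,\dots$, none arithmetical in the sequence of the others. By Fubini's theorem, independent fair coin tosses almost surely produce such functions. Fix $n$, and define two elements of $\mathcal M$:

- $\Phi(X)$ is $\mathbf 0$ if $X(h_i)$ holds for infinitely many $i$, and $\epsilon$ otherwise.
- $F(g)$ is $\mathbf 0^{2^n}$ if $g$ is some $h_i$, and $\epsilon$ otherwise.

Then $|\Psi(\Phi,F,\mathbf 0^n)|=2^n$. Let $\mathcal D$ be the set of elements definable with parameters $\Phi$ and $F$.

*Claim:* No $h_j$ is in $\mathcal D$.

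Suppose a term defines $h_j$. Let the binary function $h'$ list the $h_i$ with $i\ne j$. Omitting $h_j$ does not change $\Phi$, so $\Phi$ is $\lambda$-definable from $h'$ and the level-2 quantifier "for infinitely many $i$." Substitute this definition and normalize. All parameters now have level at most 2, so all bound variables are strings.

By induction, each string subterm denotes a function of its variables that is arithmetical in $h'$. This property is preserved by the constants, $\mathrm{sg}$, $\mu$, and the quantifier. In a subterm $F(\lambda z.u)$, each instance of $\lambda z.u$ is arithmetical in $h'$, and so differs from $h_j$. The answer therefore depends only on whether that instance occurs in the list $h'$, which is an arithmetical condition. It follows that $h_j$ is arithmetical in $h'$, a contradiction.

Now define $\preceq_{\mathcal D}$ like $\preceq$, but quantify only over arguments in $\mathcal D$. The set $\mathcal D$ contains all strings and is closed under term formation. So the induction of Lemma 2 proves $A\preceq_{\mathcal D}A^*$ for assignments in $\mathcal D$.

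By the Claim, $F\preceq_{\mathcal D}\lambda t.0$, and clearly $\Phi\preceq_{\mathcal D}\lambda t.1$. A term $A$ defining $\Psi$ would thus give
$$2^n\le A^*(\lambda t.1,\ \lambda t.0,\ n)\qquad\text{for all }n.$$
The right side normalizes to an ordinary polynomial in $n$, so this is impossible. ∎

This completes the proof of Theorem 1.

## 9. Conclusions

ATR's tiers and clocks control size and time at every finite type. Which functionals they capture depends on how a closure is passed to an input. If its tier must cover the data it captures, we get the BFFs. If its tier need only cover the size of its results, we also get guarded search. That operator accounts for all of polynomial time at level 3, and falls short at each higher level.

Two questions remain.

**Other machine models.** In Definition 3, each subordinate machine is polynomial time on all of its inputs. We have not treated level-3 programs whose closures are fast only in the contexts where they arise. Nor have we compared our classes with Férée's game-based class [Fér17].

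**Richer recursions.** Our recursions have string parameters and make one recursive call. Lemma 9 does not depend on the syntax of bodies, so it may be useful for other schemes at all finite types.
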